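\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\theoremstyle{definition}
\newtheorem{dt}[thry]{Definition}
\newtheorem{ex}[thry]{Example}
\theoremstyle{plain}
\newtheorem*{th-bounds}{Theorem \ref{bounds}}
\newtheorem*{co-comp}{Corollary \ref{comp}}
\newtheorem*{th-thick}{Theorem \ref{thick}}
\newtheorem*{th-which}{Theorem \ref{which}}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
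\newcommand{\mg}{\mathfrak m}
\newcommand{\pg}{\mathfrak p}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\BN}{BN}

\begin{document}

\title{On the torsion of the higher direct images of a coherent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:M\to B$ be a proper holomorphic map and $\cE$ a coherent sheaf on $M$. We study $\Tors(R^k\pi_*(\cE))$ for every $k$, with no vanishing assumption on the lower direct images. For $B$ smooth and $\cE$ flat over $B$, we bound its support from both sides in terms of the dimensions of the cohomology of the fibers, with sharp thresholds. These dimensions do not determine the support in general. We prove that the dimensions of the cohomology of thickened fibers do, over any base and for any sheaf without torsion over the base. We also characterize the sheaves which occur as the torsion of the first non-vanishing direct image.
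\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\pi:M\to B$ be a proper morphism of complex spaces and $\cE$ a coherent sheaf on $M$. We write $\cE_x$ for the restriction of $\cE$ to the fiber $M_x$, and
$$\cR^k:=R^k\pi_*(\cE),\qquad h^i(x):=h^i(\cE_x),\qquad \BN^i:=\{x\in B\mid h^i(x)\ne0\}.$$
A germ in $\cR^k$ is a torsion element if it is killed by a non-zero-divisor of $\cO_B$. Teleman \cite{Te} asked for an explicit description of $\Tors(\cR^k)$, and gave one for $k=1$ when $\pi$ is a submersion of manifolds, $\cE$ is locally free and $\cR^0=0$. In that case the support of $\Tors(\cR^1)$ is the divisorial part of the Brill--Noether locus $\BN^0$.

Recently Feng, Li and Rao \cite[Theorem 1.3]{FLR} obtained a sufficient condition in higher degree. For a bundle on a flat family over a Cohen--Macaulay base, $\cR^k$ is torsion free if $\cR^i=0$ and $\codim\BN^i>k-i$ for $\max(k-\dim B,0)\le i<k$. Related criteria appear in generic vanishing theory \cite{PP}, \cite[\S5]{Po}. All these results require lower direct images to vanish. The purpose of this article is to treat every degree $k\geq1$ without such an assumption.

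Suppose first that $B$ is a connected manifold and $\cE$ is flat over $B$. Let $r_i$ be the generic value of $h^i$, and put
$$j^k(x):=\sum_{i<k}(-1)^{k-1-i}\big(h^i(x)-r_i\big),\qquad J^k:=\{x\in B\mid j^k(x)>0\}.$$
The jump locus $J^k$ is analytic. We use three subsets of it:
\begin{itemize}
\item $D^k$ is the union of its components of codimension 1;
\item $P^k$ is the union of all irreducible analytic sets $Z\subset J^k$ such that $j^k<h^{k-1}$ and $\codim Z\le h^{k-1}$ at every point of $Z$;
\item $Q^k$ is defined like $P^k$, with $h^k$ in place of $h^{k-1}$.
\end{itemize}
They depend only on the functions $h^i$.

\begin{th-bounds}
If $B$ is a connected manifold and $\cE$ is flat over $B$, then
$$D^k\cup(J^k\setminus Q^k)\ \subset\ \supp(\Tors(\cR^k))\ \subset\ D^k\cup P^k .$$
\end{th-bounds}

For $k=1$ and $\cR^0=0$ one has $j^1=h^0$, so $P^1$ is empty and we recover Teleman's theorem. The main ingredient of the proof is a height bound of Faltings \cite{Fa}. On the components of the jump locus the result is sharp:

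\begin{co-comp}
Let $Z$ be an irreducible component of $J^k$ of codimension $c$, and let $p$, $q$ be the generic values of $h^{k-1}$, $h^k$ on $Z$.
\begin{enumerate}[(i)]
\item If $c=1$ or $c>q$, then $Z\subset\supp(\Tors(\cR^k))$.
\item If $c\geq2$ and $c>p$, then $Z\not\subset\supp(\Tors(\cR^k))$.
\item For every remaining triple $(c,p,q)$ both alternatives occur, for two families with the same functions $h^i$.
\end{enumerate}
\end{co-comp}

By (iii), an exact description needs more than the functions $h^i$. One possibility is to use the lower direct images. Theorem \ref{ass} does this by standard homological methods. It contains the criterion of \cite{FLR} and, over a smooth base, gives its converse.

Our second main result is an exact description which is purely numerical. It uses thickened fibers, and requires neither smoothness nor flatness. Fix $x\in B$ and let $\mg$ be the maximal ideal of $A:=\cO_{B,x}$. For an ideal $I\subset A$ of finite colength put
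$$\cE_I:=\cE/I\cE,\qquad \chi^k(I):=\sum_{i<k}(-1)^{k-1-i}h^i(\cE_I).$$

\begin{th-thick}
Let $f\in A$ act injectively on $\cE$ along $M_x$, and let $T_f$ be the kernel of $f$ on the stalk $\cR^k_x$. For each $a\geq1$ the integer
$$t_f(a):=\chi^k(\mg^a)+\chi^k(fA+\mg^b)-\chi^k(f\mg^a+\mg^b)$$
is independent of $b$ for $b\gg0$, and equals the dimension of the image $W_a$ of $T_f$ in $H^k(\cE_{\mg^a})$. The completion of $T_f$ is $\varprojlim W_a$. For $a\gg0$, $t_f(a)$ is a polynomial with the same leading term as the Hilbert--Samuel polynomial of $T_f$.
\end{th-thick}

In particular, for any bundle $\cE$ and any proper surjective map of connected manifolds, the numbers $h^i(\cE_I)$ with $i<k$ determine the support, the multiplicities and the annihilator of $\Tors(\cR^k)$. Thickenings with $A/I$ Gorenstein do not suffice, and the hypothesis on $f$ cannot be dropped (Examples \ref{transpose} and \ref{nonflat}).

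In Section \ref{sec-ext} we extend to all degrees the description of the torsion as an $\sExt$ sheaf given in \cite{Te}, and we determine which torsion sheaves occur.

\begin{th-which}
Let $B$ be a projective manifold or a compact complex surface. A coherent torsion sheaf $\cT$ on $B$ is isomorphic to $\Tors(\cR^k)$ for a flat family with $\cR^i=0$ for all $i<k$ if and only if
$$\codim\supp\sExt^j(\cT,\cO_B)\geq j+2\quad\text{for all }j>k.$$
The family can then be chosen to be a bundle on $B\times\PP^d$ for some $d$.
\end{th-which}

For $k=1$ these are exactly the sheaves of pure codimension 1 which satisfy Serre's condition $S_2$.

Section \ref{sec-app} contains the examples, and examines what remains of purity for $\Tors(\cR^1)$ when $r_0>0$. The components of the support have codimension at most 2 if $r_0=1$, and can have any codimension if $r_0\geq3$. We do not settle the case $r_0=2$. We show instead that, for isolated points of the support, it is equivalent to the local form of Hartshorne's problem on rank 2 bundles.

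\section{First properties of $R^k\pi_*(\cE)$}

In this section $\cE$ is flat over $B$, and $\cK:=R\pi_*(\cE)$. We use the following form of Grauert's theorem (\cite{KV}, \cite[Ch.~III, \S4]{BS}). Every point of $B$ has a neighborhood $U$ on which $\cK$ is isomorphic, in the derived category, to a bounded complex $(F^\bullet,d)$ of free sheaves of finite rank in non-negative degrees, and $H^i(F^\bullet\otimes\C_x)=H^i(\cE_x)$ for $x\in U$. On $U$ put
$$\cI:=\im(d^{k-1}),\qquad \cC:=\coker(d^{k-1}).$$
The exact sequence $0\to\cR^k\to\cC\to F^{k+1}$ gives
\begin{equation}\label{tors}
\Tors(\cR^k)|_U=\Tors(\cC).
\end{equation}

\subsection{Bounds for the support}

Let $B$ be a connected manifold. If $\delta^i(x)$ is the difference between the generic rank of $d^{i-1}$ and its rank at $x$, then $h^i(x)-r_i=\delta^i(x)+\delta^{i+1}(x)$ and $\delta^0=0$. Hence $\delta^i=j^i$. It follows that $J^k\cap U$ is the set where $\cC$ is not locally free, and that the functions
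$$j^k,\qquad h^{k-1}-j^k=r_{k-1}+j^{k-1},\qquad h^k-j^k=r_k+j^{k+1}$$
are non-negative and upper semicontinuous in the analytic Zariski topology. Therefore $P^k$ is the union, over $h\geq1$, of the components of codimension $\le h$ of the analytic sets
$$\{x\in B\mid 0<j^k(x)<h^{k-1}(x),\ h^{k-1}(x)\geq h\},$$
and similarly for $Q^k$. So $P^k$ and $Q^k$ are analytic, and their formation commutes with restriction to open sets.

The next lemma is due to Faltings \cite{Fa}; see also \cite{EHU}. We include a proof. It uses Serre's inequality \cite[Ch.~V]{Se}: for primes $\pg_1$, $\pg_2$ of a regular local ring, each minimal prime of $\pg_1+\pg_2$ has height at most $\hgt\pg_1+\hgt\pg_2$.

\begin{lm}\label{faltings}
Let $R$ be a regular local ring of dimension $c$. Let $G$ be a finitely generated torsion free $R$-module which is locally free on the punctured spectrum $V$, but not free. Then $G$ needs at least $c$ generators.
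\end{lm}

\begin{proof}
We may assume $c\geq2$, so that $\Gamma(V,\cO_V)=R$. We claim that every exact sequence of vector bundles
$$0\to \cN\to\cO_V^{\mu}\to\cG\to0$$
with $\mu<c$ splits. We use induction on $\mu$, and may assume that the rank $\nu$ of $\cN$ satisfies $0<\nu<\mu$.

Let $e$ be the first basis vector of $\cO_V^\mu$ and $\xi$ the first coordinate. Let $V_1$ be the zero set of the image of $e$ in $\cG$, and $V_2$ the zero set of $\xi|_{\cN}$. These sets are disjoint, because $\xi(e)=1$. By Krull's theorem their components have codimension at most $\mu-\nu$ and $\nu$ respectively. If both were non-empty, their closures would meet exactly in the closed point, and Serre's inequality would give $c\le\mu$. So one of them is empty.

If $V_1=\emptyset$, then $\cN$ is a subbundle of $\cO_V^\mu/\cO_Ve\simeq\cO_V^{\mu-1}$. By induction this inclusion has a retraction, hence so does $\cN\to\cO_V^\mu$. If $V_2=\emptyset$, the same argument splits the dual sequence. This proves the claim.

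Now suppose $G=R^\mu/N$ with $\mu<c$. Since $G$ is torsion free, $N=\Gamma(V,\widetilde N)$. By the claim $N$ is a direct summand of $R^\mu$, so $G$ is free, a contradiction.
\end{proof}

\begin{thry}\label{bounds}
If $B$ is a connected manifold and $\cE$ is flat over $B$, then
$$D^k\cup(J^k\setminus Q^k)\ \subset\ \supp(\Tors(\cR^k))\ \subset\ D^k\cup P^k .$$
\end{thry}

\begin{proof}
The statement is local, so we assume $B=U$. Put $S:=\supp(\Tors(\cC))$ and $\cG:=\cC/\Tors(\cC)$. We write $\Sing$ for the set where a sheaf is not locally free. We first prove
\begin{equation}\label{sing}
\Sing(\cI)\subset P^k,\qquad \Sing(\cG)\subset Q^k.
\end{equation}

For $y\in B$, the complex $F^\bullet_y$ is the direct sum of a split exact complex and a complex whose differentials vanish at $y$. The differential of the latter in degree $k-1$ is a map
$$d':\cO_y^{h^{k-1}(y)}\to\cO_y^{h^k(y)}$$
of generic rank $j^k(y)$. Thus, up to free summands:
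\begin{itemize}
\item $\cI_y$ is torsion free of rank $j^k(y)$, with $h^{k-1}(y)$ generators;
\item $\cG_y$ is torsion free of rank $h^k(y)-j^k(y)$, with $h^k(y)$ generators.
\end{itemize}
Let $Z$ be an irreducible component of $\Sing(\cI)$ and $y\in Z$. The rank of a non-free torsion free module lies strictly between $0$ and the number of its generators, so $0<j^k(y)<h^{k-1}(y)$. Localizing at the prime of a local branch of $Z$ at $y$ and applying Lemma \ref{faltings}, we get $\codim Z\le h^{k-1}(y)$. Hence $Z\subset P^k$. The same argument applies to $\cG$, which proves (\ref{sing}).

At a point of $J^k\setminus S$ the sheaf $\cG$ coincides with $\cC$ and is not free. Thus $J^k\setminus S\subset\Sing(\cG)\subset Q^k$. Moreover $\Sing(\cG)$ has codimension $\geq2$ and $S$ is closed, so $D^k\subset S$. This gives the first inclusion.

Let $y\in S\setminus\Sing(\cI)$. Then $\pd\cC_y\le1$, so by the Auslander--Buchsbaum formula the associated primes of $\cC_y$ have height $\le1$. Hence $S$ has pure codimension 1 at $y$. Since $S\subset J^k$, we get $y\in D^k$. With (\ref{sing}) this gives the second inclusion.
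\end{proof}

\begin{co}\label{comp}
Let $Z$ be an irreducible component of $J^k$ of codimension $c$, and let $p$, $q$ be the generic values of $h^{k-1}$, $h^k$ on $Z$.
\begin{enumerate}[(i)]
\item If $c=1$ or $c>q$, then $Z\subset\supp(\Tors(\cR^k))$.
\item If $c\geq2$ and $c>p$, then $Z\not\subset\supp(\Tors(\cR^k))$.
\item For every remaining triple, that is for $2\le c\le\min(p,q)$, both alternatives occur, for two families with the same functions $h^i$.
\end{enumerate}
\end{co}

\begin{proof}
Every irreducible subset of $J^k$ through a general point $x\in Z$ has codimension $\geq c$. So $x\notin Q^k$ if $c>q$, and $x\notin D^k\cup P^k$ if $c>\max(1,p)$. This proves (i) and (ii). For (iii) see Example \ref{transpose}.
\end{proof}

Since $h^{k-1}\geq1$ on $J^k$, we also obtain a criterion for torsion freeness which involves no other direct image.

\begin{co}\label{tf}
Suppose that for every $h\geq1$ the set $\{x\in J^k\mid h^{k-1}(x)\geq h\}$ has codimension $>h$ at each of its points. Then $\cR^k$ is torsion free.
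\end{co}

\subsection{Associated primes}

Now $B$ is an arbitrary complex space. The truncation morphism $\tau_{<k}\cK\to\cK$ induces linear maps
$$\beta^i_x:H^i(\tau_{<k}\cK\otimes^L\C_x)\to H^i(\cE_x).$$
For $i=k-1$ this is the usual base change map.

\begin{dt}
For $c\geq1$, let $\Sigma^k_c$ be the set of points $x\in B$ at which $\beta_x^{k-c}$ is not surjective or $\beta_x^{k-c+1}$ is not injective.
\end{dt}

If $\cR^i=0$ for $k-c\le i<k$, both maps have zero source, and
\begin{equation}\label{BN}
\Sigma^k_c=\BN^{k-c}.
\end{equation}

\begin{thry}\label{ass}
Let $\cE$ be flat over $B$. The sets $\Sigma^k_c$ are analytic. Let $\pg\subset\cO_{B,x}$ be a prime containing a non-zero-divisor, and put $c:=\depth(\cO_{B,x})_\pg$.
\begin{enumerate}[(i)]
\item If $\pg$ is associated to $\cR^k_x$, then the germ $V(\pg)$ is contained in $\Sigma^k_c$.
\item The converse holds if $\pd\cR^i_x<\infty$ for all $i<k$.
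\end{enumerate}
In particular, suppose that $B$ is smooth, or that $B$ is Cohen--Macaulay and $\cR^i=0$ for all $i<k$. Then each $\Sigma^k_c$ has codimension $\geq c$, and $\supp(\Tors(\cR^k))$ is the union, over $c\geq1$, of the $c$-codimensional components of $\Sigma^k_c$.
\end{thry}

\begin{proof}
By the truncation triangle, $x\in\Sigma^k_c$ if and only if $H^{k-c}(\tau_{\geq k}\cK\otimes^L\C_x)\neq0$. On $U$ the complex $\tau_{\geq k}\cK$ is represented by $\cC\to F^{k+1}\to\cdots$. For $c\geq1$ the free terms do not contribute, so this cohomology group is $\Tor_c(\cC_x,\C)$. Thus
\begin{equation}\label{pd}
\Sigma^k_c\cap U=\{x\in U\mid\pd\cC_x\geq c\}.
\end{equation}
Locally this is the support of $\sExt^c(\cC,\cS)$, where $\cS$ is a $c$-th syzygy of $\cC$. Hence it is analytic, and it contains $V(\pg)$ if and only if $\pd\cC_\pg\geq c$.

By (\ref{tors}), $\pg$ is associated to $\cR^k_x$ if and only if $\cC_\pg$ has depth $0$. If $\pd\cC_\pg<c$, the Auslander--Buchsbaum formula excludes this, which proves (i).

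Under the hypothesis of (ii), the exact sequences
$$0\to\cR^i\to\coker d^{i-1}\to F^{i+1}\to\coker d^i\to0$$
show by induction on $i$ that $\pd\cC_x<\infty$. Then $\pd\cC_\pg=c-\depth\cC_\pg$, which proves (ii). For the last assertion, depth equals height in a Cohen--Macaulay ring, so $\pd\cC_\pg\le\hgt\pg$ for every prime $\pg$, with equality exactly for the associated primes.
\end{proof}

Part (i) and (\ref{BN}) give the criterion of \cite{FLR} quoted in the introduction. Taking $k=1$ and $\cR^0=0$, parts (i) and (ii) show that Teleman's theorem holds over every normal base, since there the primes of depth 1 are those of height 1.

\section{The torsion of $R^k\pi_*(\cE)$ as a projective limit}

In this section $\pi$ is any proper morphism of complex spaces and $\cE$ is any coherent sheaf. We keep the notation $A$, $\mg$, $\cE_I$, $\chi^k$ of the introduction. We need two facts about a coherent sheaf $\mathcal F$ on $M$ (\cite{Ba}, \cite[Ch.~III and VI]{BS}).
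\begin{enumerate}[(a)]
\item (Grauert's comparison theorem.) The $\mg$-adic completion of $R^i\pi_*(\mathcal F)_x$ maps isomorphically onto $\varprojlim_b H^i(\mathcal F/\mg^b\mathcal F)$.
\item (B\u anic\u a's finiteness theorem.) The module $\bigoplus_aR^i\pi_*(\mg^a\mathcal F)_x$ is finitely generated over $\bigoplus_a\mg^a$.
\end{enumerate}

\begin{thry}\label{thick}
Let $f\in A$ act injectively on the stalks of $\cE$ at the points of $M_x$, and put $T_f:=\ker(f:\cR^k_x\to\cR^k_x)$. Let $W_a$ be the image of $T_f$ in $H^k(\cE_{\mg^a})$.
\begin{enumerate}[(i)]
\item For each $a\geq1$ and all $b\gg0$ one has
$$W_a=\ker\big(f:H^k(\cE_{\mg^a})\to H^k(\cE_{f\mg^a+\mg^b})\big),$$
and the dimension of this space is
$$t_f(a)=\chi^k(\mg^a)+\chi^k(fA+\mg^b)-\chi^k(f\mg^a+\mg^b).$$
\item The $\mg$-adic completion of $T_f$ is $\varprojlim_aW_a$.
\item For $a\gg0$, $t_f(a)$ is a polynomial with the same leading term as the Hilbert--Samuel polynomial $\dim_\C T_f/\mg^aT_f$.
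\end{enumerate}
\end{thry}

\begin{proof}
Since $\pi$ is proper, after shrinking $B$ we may assume that $f$ is defined on $B$ and acts injectively on $\cE$. Fix $a$. By the Artin--Rees lemma, at each point of $M_x$ one has
$$f\cE\cap\mg^b\cE\subset f\mg^a\cE$$
for $b$ large. An inclusion of coherent subsheaves which holds at a point holds near it, and $M_x$ is compact. So there is $b_0$ such that the inclusion holds along $M_x$ for all $b\geq b_0$. For such $b$ we have
$$\frac{f\cE+\mg^b\cE}{f\mg^a\cE+\mg^b\cE}\simeq\frac{f\cE}{f\mg^a\cE}\simeq\cE_{\mg^a},$$
which gives an exact sequence
\begin{equation}\label{ses}
0\to\cE_{\mg^a}\xrightarrow{\ f\ }\cE_{f\mg^a+\mg^b}\to\cE_{fA+\mg^b}\to0 .
\end{equation}
Put $V_b:=H^{k-1}(\cE_{fA+\mg^b})$ and let $\partial_b:V_b\to H^k(\cE_{\mg^a})$ be the connecting map. Its image is the kernel appearing in (i). Cutting the long exact sequence of (\ref{ses}) at this image and counting dimensions, we get
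$$\dim\im\partial_b=\chi^k(\mg^a)+\chi^k(fA+\mg^b)-\chi^k(f\mg^a+\mg^b).$$

It remains to show that $\im\partial_b=W_a$ for $b\gg0$. The sequences (\ref{ses}) are compatible as $b$ varies, so $\partial_b$ is the composition of $V_b\to V_{b_0}$ with $\partial_{b_0}$. The spaces $V_b$ are finite dimensional. Hence, for $b\gg0$, the image of $V_b$ in $V_{b_0}$ is the image of $\varprojlim V_b$. By (a) this limit is the completion of
$$N:=R^{k-1}\pi_*(\cE/f\cE)_x.$$
As $V_{b_0}$ is killed by $\mg^{b_0}$, the module $N$ and its completion have the same image in $V_{b_0}$. Therefore $\im\partial_b$ is the image of $N\to V_{b_0}\to H^k(\cE_{\mg^a})$.

The sequence $0\to\cE\xrightarrow{f}\cE\to\cE/f\cE\to0$ maps to (\ref{ses}). So this composition equals $N\to\cR^k_x\to H^k(\cE_{\mg^a})$, where the first arrow is the connecting map. That arrow has image $T_f$, which proves (i).

The kernel $K_a$ of $\cR^k_x\to H^k(\cE_{\mg^a})$ is the image of $R^k\pi_*(\mg^a\cE)_x$. By (b) one has $\mg K_a=K_{a+1}$ for $a\gg0$. By the Artin--Rees lemma the induced filtration $T_f\cap K_a$ of $T_f$ has the same property. Since $W_a=T_f/(T_f\cap K_a)$, parts (ii) and (iii) follow from the standard properties of stable $\mg$-filtrations \cite[10.6 and 11.4]{AM}.
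\end{proof}

\begin{co}\label{numerical}
Suppose that every non-zero-divisor of $A$ acts injectively on $\cE$ along $M_x$. Put $T:=\Tors(\cR^k_x)$ and $t(a):=\max_ft_f(a)$, where $f$ runs over the non-zero-divisors.
\begin{enumerate}[(i)]
\item $T\ne0$ if and only if $t$ is not identically zero.
\item If $T\neq0$ has dimension $n$ and multiplicity $e$, then $t(a)\sim e\,a^n/n!$.
\item A non-zero-divisor $f$ kills $T$ if and only if $t_f=t$.
\end{enumerate}
The hypothesis holds if $\cE$ is flat over $B$. It also holds if $\cE$ is locally free and $\pi$ is a surjective map of connected manifolds.
\end{co}

\begin{proof}
Each $T_f$ is contained in $T$. As $T$ is finitely generated, $T=T_f$ for some $f$. So $t(a)=\dim T/(T\cap K_a)$, which gives (i) and (ii). If $t_f=t$, then $T=T_f+(T\cap K_a)$ for all $a$. For $a\gg0$ one has $T\cap K_a\subset\mg T$, so $T=T_f$ by Nakayama's lemma. This gives (iii).

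The flat case of the last assertion is clear. In the other case $\pi$ is a submersion on a dense open set. Hence the pull-back of a non-zero germ at $x$ is non-zero at every point of $M_x$.
\end{proof}

\section{$\Tors(R^k\pi_*(\cE))$ as an $\sExt$ sheaf, and the sheaves which occur}\label{sec-ext}

In this section $\cE$ is again flat over $B$. We write $(\cdot)^\vee:=R\sHom(\cdot,\cO_B)$. The following is a global form of a standard exact sequence of Auslander and Bridger \cite{AB}.

\begin{pr}\label{ext}
If $B$ is reduced, there is a canonical isomorphism
$$\Tors(\cR^k)\simeq\sExt^k(\tau_{>-k}(\cK^\vee),\cO_B).$$
\end{pr}

\begin{proof}
Put $\cL:=\cK^\vee$, so that $\cL^\vee=\cK$. Dualizing the triangle $\tau_{\le-k}\cL\to\cL\to\tau_{>-k}\cL$ gives an exact sequence
$$0\to\sExt^k(\tau_{>-k}\cL,\cO_B)\to\cR^k\to\sHom(\cH^{-k}(\cL),\cO_B).$$
The last sheaf is torsion free. On the dense open set where the differentials of $F^\bullet$ have locally constant rank, $\tau_{>-k}\cL$ is locally a sum of free sheaves placed in degrees $>-k$. The first sheaf vanishes there, so it is a torsion sheaf.
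\end{proof}

For $k=1$ the truncation is the sheaf $\cH^0(\cK^\vee)$, which represents the functor $\mathcal A\mapsto\pi_*(\cE\otimes\pi^*\mathcal A)$. This is the description given in \cite{Te}.

We say that $B$ has the \emph{resolution property} if every coherent sheaf on $B$ is a quotient of a vector bundle. Projective manifolds have it, and so do compact complex surfaces \cite{Sch}.

\begin{thry}\label{which}
Let $\cT$ be a coherent torsion sheaf on a connected manifold $B$. Consider the following conditions.
\begin{enumerate}[(a)]
\item There are a proper map $\pi:M\to B$ and a coherent sheaf $\cE$, flat over $B$, with $\cR^i=0$ for $i<k$ and $\Tors(\cR^k)\simeq\cT$.
\item $\codim\supp\sExt^j(\cT,\cO_B)\geq j+2$ for all $j>k$.
\item For some $d$ there is a bundle $\cE$ on $B\times\PP^d$ with $\cR^i=0$ for $i<k$ and $\cR^k\simeq\cT$.
\end{enumerate}
Then (c)$\Rightarrow$(a)$\Rightarrow$(b). If $B$ has the resolution property, the three conditions are equivalent.
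\end{thry}

\begin{proof}
The first implication is trivial. Assume (a). Locally $0\to F^0\to\dots\to F^k$ is a free resolution of $\cC$, so $\sExt^j(\cC,\cO_B)=0$ for $j>k$. With $\cG=\cC/\Tors(\cC)$ this gives
$$\sExt^j(\cT,\cO_B)\simeq\sExt^{j+1}(\cG,\cO_B)\qquad(j>k).$$
Since $\cG$ is torsion free, $\pd\cG_\pg\le j$ for every prime $\pg$ of height $\le j+1$. This proves (b).

Now assume (b) and the resolution property. Put $\cL:=\cT^\vee[k]$, so that $\cH^{j-k}(\cL)=\sExt^j(\cT,\cO_B)$. A locally free resolution of $\cT$ represents $\tau_{\le0}\cL$ by a bounded complex of coherent sheaves in degrees $\le0$. By the resolution property and the smoothness of $B$, it is also represented by a complex of bundles in degrees $-d,\dots,0$, for some $d$. Let $F^\bullet$ be the dual complex. We have a distinguished triangle
$$(\tau_{>0}\cL)^\vee\to\cT[-k]\to F^\bullet .$$
The first term is an iterated extension of the complexes $\sExt^j(\cT,\cO_B)^\vee[j-k]$ with $j>k$. The derived dual of a sheaf supported in codimension $\geq j+2$ has cohomology only in degrees $\geq j+2$. So the first term has cohomology only in degrees $\geq k+2$. Therefore $\cH^i(F^\bullet)=0$ for $i<k$ and $\cH^k(F^\bullet)\simeq\cT$. Proposition \ref{realize} now gives (c).
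\end{proof}

By the Auslander--Buchsbaum formula, (b) means that $\depth\cT_\pg\geq\min(2,\hgt\pg-k)$ at every prime in the support of $\cT$. For $k=1$ this is purity in codimension 1 together with Serre's condition $S_2$.

\section{Applications and examples}\label{sec-app}

By Proposition \ref{realize}, a complex of bundles on $B$ in degrees $0,\dots,d$ defines a bundle on $B\times\PP^d$ with the same cohomology, also over fibers and thickened fibers. So we give our examples as complexes.

\subsection{Sharpness of the main results}

\begin{ex}\label{transpose}
Let $2\le c\le\min(p,q)$ and $B=\C^c$. Consider two maps $\varphi,\psi:\cO^p\to\cO^q$, placed in degrees $k-1$ and $k$. The first row of $\varphi$ and the first column of $\psi$ are $(z_1,\dots,z_c,0,\dots,0)$, and all other entries vanish.

In both cases $(h^{k-1},h^k)$ equals $(p,q)$ at the origin and $(p-1,q-1)$ elsewhere, the other $h^i$ vanish, and $J^k=\{0\}$. For $\varphi$ one has $\cR^k=\C_0\oplus\cO^{q-1}$. For $\psi$ the sheaf $\cR^k$ has projective dimension 1 and is locally free outside codimension $c\geq2$, so it is torsion free. This proves Corollary \ref{comp}(iii).

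The two families also have the same numbers $h^i(\cE_I)$ whenever $A/I$ is Gorenstein. Indeed, $\mathrm{Hom}(\cdot,A/I)$ is then exact and preserves lengths on finite $A/I$-modules. So a matrix over $A/I$ and its transpose have images of equal length.
\end{ex}

The row $(z_1,\dots,z_h):\cO^h\to\cO$ on $\C^h$ shows that the inequality in Corollary \ref{tf} cannot be relaxed for any value of $h$.

\begin{ex}\label{nonflat}
On $B=\C$ take the complex $z:\cO\to\cO$ in degrees $k$ and $k+1$. Then $\cR^k=0$, and $h^k(\cE_I)=h^{k+1}(\cE_I)=1$ for all $I=(z^a)$, $a\geq1$, the other groups being zero. The sheaf $\Omega^k\oplus\Omega^{k+1}$ on the fiber $\{0\}\times\PP^{k+1}$ has the same numbers, but its $k$-th direct image is $\C_0$. So these numbers do not determine $\Tors(\cR^k)$ if $\cE$ is allowed to have torsion over $B$.
\end{ex}

\begin{ex}
For $k\geq2$, the vanishing of the generic cohomology implies no bound on the codimension of the torsion. On $\C^c$ take the tensor product of the complexes $z_1:\cO\to\cO$ and $(z_1,\dots,z_c):\cO^c\to\cO$, placed in degrees $k-2$, $k-1$, $k$. All the $r_i$ vanish, and $\cR^k=\C_0$.
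\end{ex}

\subsection{The first direct image when $R^0\pi_*(\cE)\neq0$}

Let $B$ be a connected manifold and $\cE$ flat over $B$. The sheaf $\cN:=\cR^0$ is locally the kernel of a map of free sheaves, so it is reflexive, of rank $r_0$. For $k=1$ one has $\tau_{<1}\cK=\cN$, and Theorem \ref{ass} takes the following form.

\begin{co}\label{first}
An irreducible analytic set $Z\subset B$ of codimension $c\geq1$ is an associated variety of $\cR^1$ if and only if the following holds at every $x\in Z$:
\begin{itemize}
\item for $c=1$: $h^0(x)>r_0$;
\item for $c=2$: the map $\cN\otimes\C_x\to H^0(\cE_x)$ is not injective;
\item for $c\geq3$: $\pd\cN_x\geq c-2$.
\end{itemize}
\end{co}

The rank reduction in part (ii) below follows a method of Bruns \cite{Br}. Part (iii) uses the syzygy theorem of Evans and Griffith \cite{EG} in the following form. Over a regular local ring containing a field, a finitely generated module $N$ of rank $\le2$ is free if $\depth N_\pg\geq\min(3,\hgt\pg)$ for all primes $\pg$.

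\begin{pr}\label{purity}
\begin{enumerate}[(i)]
\item If $r_0\le1$, every associated variety of $\cR^1$ has codimension at most $r_0+1$.
\item Let $c\geq1$ and $r\geq0$, with $c\le r+1$ or $r\geq3$. There is a bundle on $\C^c\times\PP^1$ with $r_0=r$ and $\supp(\Tors(\cR^1))=\{0\}$.
\item Let $c\geq3$. There is a flat family over a neighborhood of $0\in\C^c$ with $r_0=2$ and $\supp(\Tors(\cR^1))=\{0\}$ if and only if there is a reflexive sheaf of rank 2 near $0$ whose singular set is $\{0\}$.
\end{enumerate}
\end{pr}

\begin{proof}
(i) The sheaf $\cN$ is zero or invertible, so Corollary \ref{first} applies.

(ii) For $c\le r+1$ take $(z_1,\dots,z_c,0,\dots,0):\cO^{r+1}\to\cO$. Now let $r\geq3$ and $c>r+1$. The kernel $\cN_0$ of $(z_1,\dots,z_c):\cO^c\to\cO$ is locally free of rank $c-1$ outside the origin. It is generated by the Koszul relations, and has projective dimension $c-2\geq3$ at the origin.

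Choose $s:=c-1-r$ general linear combinations of the Koszul relations. By the Bertini theorem for globally generated bundles, their degeneracy locus in $\C^c\setminus\{0\}$ has codimension $\geq r+1\geq4$. The quotient $\cN:=\cN_0/\cO^s$ has rank $r$ and is locally free outside codimension 4. Its projective dimension is at most 1 away from the origin, and is $c-2$ at the origin. Hence $\cN$ satisfies $S_2$ and is reflexive.

All these sheaves are algebraic, so the dual sheaf $\cN^*$ has a global free presentation. Dualizing it gives a complex $F^0\to F^1$ with kernel $\cN$ and with $J^1=\Sing(\cN^*)$. This set has codimension $\geq4$, and it contains the support of the torsion. By Corollary \ref{first}, the origin is the only associated variety of positive codimension.

(iii) Given such a family, Corollary \ref{first} shows that $\cN$ is not free at $0$, and that it satisfies the depth condition of the syzygy theorem at all other points. So $\Sing(\cN)=\{0\}$.

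Conversely, given such a sheaf $\cN$, dualize a presentation of $\cN^*$ near $0$ as in (ii). The torsion of $\cR^1$ is supported in $J^1=\{0\}$. By the syzygy theorem the stalk of $\cN$ at $0$ has depth 2, that is, projective dimension $c-2$. So the torsion is non-zero by Corollary \ref{first}.
\end{proof}

A non-split rank 2 bundle on $\PP^{c-1}$ gives a sheaf as in (iii). Such bundles exist for $3\le c\le5$, the last case being due to Horrocks and Mumford \cite{HM}. To our knowledge, the existence of such sheaves for $c\geq6$ is open; it is the local form of Hartshorne's problem on rank 2 bundles \cite{Ha}.

\section{Appendix: Complexes as direct images}

Eisenbud and Schreyer \cite[\S5]{ES} proved that every bounded minimal free complex over a Noetherian local ring is the direct image of a bundle on a projective space, obtained by deforming a sum of bundles $\Omega^p$. We need a global analytic version, and give their construction by explicit cocycles.

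\begin{pr}\label{realize}
Let $F^0\to\dots\to F^d$ be a complex of vector bundles on a complex space $B$. There is a vector bundle $\cE$ on $B\times\PP^d$ with $R\pi_*(\cE)\simeq F^\bullet$, and the same holds after restriction to any complex subspace of $B$.
\end{pr}

\begin{proof}
Let $\partial$ be the differential of $F^\bullet$, and let $U_\alpha=\{w_\alpha\neq0\}$ be the standard cover of $\PP^d$. The forms $\theta_{\alpha\beta}:=d\log(w_\beta/w_\alpha)$ define a \v Cech cocycle $\theta$. The total cohomology $H^*(\PP^d,\Omega^p)$ is one-dimensional, and is spanned by the class of the cup power $\theta^p$.

On $\mathcal V:=\bigoplus_pF^p\boxtimes\Omega^p$ consider the automorphisms
$$g_{\alpha\beta}:=\mathrm{id}+\partial\otimes(\theta_{\alpha\beta}\wedge\cdot)$$
over $B\times(U_\alpha\cap U_\beta)$. Since $\partial^2=0$, they satisfy $g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}$. Let $\cE$ be the bundle whose sections are the families $(s_\alpha)$ of local sections of $\mathcal V$ with $s_\alpha=g_{\alpha\beta}s_\beta$.

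The relative \v Cech complex of the cover $(B\times U_\alpha)$ computes $R\pi_*(\cE)$. Express each component of a cochain in the chart given by its first index. The differential then becomes $\delta_0+\partial\otimes(\theta\cup\cdot)$, where $\delta_0$ is the \v Cech differential of $\mathcal V$. Hence the maps $s\mapsto s\otimes\theta^p$, for $s\in F^p$, define a morphism from $F^\bullet$ to this complex.

Filter both complexes by the terms with $p\geq p_0$. On the graded pieces we obtain the maps $F^p[-p]\to R\pi_*(F^p\boxtimes\Omega^p)$, which are quasi-isomorphisms by the K\"unneth formula. So the morphism is a quasi-isomorphism. The construction of $\cE$ commutes with restriction to subspaces of $B$, which gives the last assertion.
\end{proof}

\begin{thebibliography}{EHU}

\bibitem[AB]{AB} M. Auslander, M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).

\bibitem[AM]{AM} M. F. Atiyah, I. G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

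\bibitem[Ba]{Ba} C. B\u anic\u a, \emph{Le compl\'et\'e formel d'un espace analytique le long d'un sous-espace: un th\'eor\`eme de comparaison}, Manuscripta Math. 6 (1972), 207--244.

\bibitem[BS]{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Br]{Br} W. Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra 39 (1976), 429--439.

\bibitem[EG]{EG} E. G. Evans, P. Griffith, \emph{The syzygy problem}, Ann. of Math. 114 (1981), 323--333.

\bibitem[EHU]{EHU} D. Eisenbud, C. Huneke, B. Ulrich, \emph{Heights of ideals of minors}, Amer. J. Math. 126 (2004), 417--438.

\bibitem[ES]{ES} D. Eisenbud, F.-O. Schreyer, \emph{Relative Beilinson monad and direct image for families of coherent sheaves}, arXiv:math/0506391.

\bibitem[Fa]{Fa} G. Faltings, \emph{Ein Kriterium f\"ur vollst\"andige Durchschnitte}, Invent. Math. 62 (1981), 393--401.

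\bibitem[FLR]{FLR} J. Feng, Y. Li, S. Rao, \emph{Aspects of deformation invariance of plurigenera of K\"ahler varieties}, arXiv:2610.17817.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic vector bundles on projective spaces: a problem list}, Topology 18 (1979), 117--128.

\bibitem[HM]{HM} G. Horrocks, D. Mumford, \emph{A rank 2 vector bundle on $\PP^4$ with 15,000 symmetries}, Topology 12 (1973), 63--81.

\bibitem[KV]{KV} R. Kiehl, J.-L. Verdier, \emph{Ein einfacher Beweis des Koh\"arenzsatzes von Grauert}, Math. Ann. 195 (1971), 24--50.

\bibitem[Po]{Po} M. Popa, \emph{Generic vanishing filtrations and perverse objects in derived categories of coherent sheaves}, arXiv:0911.3648.

\bibitem[PP]{PP} G. Pareschi, M. Popa, \emph{Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality}, Duke Math. J. 150 (2009), 269--285.

\bibitem[Sch]{Sch} H.-W. Schuster, \emph{Locally free resolutions of coherent sheaves on surfaces}, J. Reine Angew. Math. 337 (1982), 159--165.

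\bibitem[Se]{Se} J.-P. Serre, \emph{Local algebra}, Springer, 2000.

\bibitem[Te]{Te} A. Teleman, \emph{On the torsion of the first direct image of a locally free sheaf}, Ann. Inst. Fourier 65 (2015), 101--136.

\end{thebibliography}

\end{document}
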